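\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\hh}{\tilde h}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}

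\title{The stable domain of attraction for branching diffusions:\\
Genealogy and survival of semipushed fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical dyadic branching diffusions in a domain of $\R^d$ whose
spine is positive recurrent. We give a necessary and sufficient condition for
the population size and the genealogy to converge to those of an
$\alpha$-stable continuous-state branching process, $\alpha\in(1,2]$: a single
function, defined by a stationary problem, should vary regularly with index
$\alpha$. No moment assumption and no mixing rate is needed. We also
characterise when the survival probability obeys a Kolmogorov estimate.

Foutel-Rodier, Schertzer and Tourniaire conjectured that the $\alpha$-stable
limit arises whenever the reproductive value has a power-law tail of exponent
$\alpha$. We prove this in dimension one, once the tail is weighted by the
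branching rate. We disprove it in dimension two, where the limit can have any
index in $(\alpha,2)$, even with bounded coefficients and a constant branching
rate. For their model of semipushed fronts we obtain the survival probability,
with its constant, and the genealogy conditioned on survival. At the transition
to the fully pushed regime, the survival probability is of order $1/(t\log t)$.
\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{Domains of attraction.}
For critical Galton--Watson processes, one knows exactly when a stable limit
occurs. Regular variation of the offspring generating function implies a
Kolmogorov estimate and a stable Yaglom limit \cite{Zolotarev,Slack68}, and it
is also necessary \cite{Slack72}. The direct half of this statement extends to
spatial processes whose mean semigroup has a bounded principal eigenfunction
and converges uniformly; see \cite{Powell,HP} for finite variance and
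\cite{CKM} for infinite variance. In that setting the index of the limit is
inherited from the offspring law, and binary branching leads to $\alpha=2$.

\paragraph{Stable limits created by space.}
An unbounded eigenfunction changes the picture. Binary branching Brownian
motions with absorption can converge to Neveu's process \cite{BBS} or to an
$\alpha$-stable continuous-state branching process (CSBP) with
$\alpha\in(1,2)$ \cite{Tourniaire}. Foutel-Rodier, Schertzer and Tourniaire
\cite{FST} asked which branching diffusions behave in the second way. They
proved that the genealogy converges provided that, for a family of spatial
cutoffs, the moments of every order converge to limits of a prescribed form.
They checked this hypothesis for a model of semipushed fronts, confirming a
prediction of \cite{BHK}. They also made two conjectures. The first is that a
tail condition on the eigenfunction is enough for convergence. The second is
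that their conditioning on a large population can be replaced by conditioning
on survival.

In this article we replace the moment hypothesis by a necessary and sufficient
condition. We use it to decide the first conjecture, and to prove the second
one for a class of one-dimensional models that contains the semipushed fronts.

\subsection{Critical branching diffusions}

\subsubsection{Criticality and the spine}

Let $\Omega\subseteq\R^d$ be open and connected, and let
\[
 \cL=\frac12\sum_{i,j}(\sigma\sigma^*)_{ij}(x)\partial_i\partial_j
 +\sum_i b_i(x)\partial_i ,
\]
where $\sigma$ and $b$ are $C^2$ and $\sigma\sigma^*$ is positive definite at
every point. Particles move independently with generator $\cL$, are killed when
they leave $\Omega$, and split in two at rate $r(x)$. The function $r\ge0$ is
locally H\"older continuous and not identically zero. None of the coefficients
is assumed to be bounded. We write $\cN_t$ for the set of particles alive at
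time $t$, $Z_t$ for their number, and $(X_v(s))_{s\le t}$ for the ancestral
line of $v\in\cN_t$. Under $\P_x$ the process starts from one particle at $x$.
The mean semigroup is $P_tf(x)=\E_x[\sum_{v\in\cN_t}f(X_v(t))]$.

The following assumption is in force throughout. It is Assumption~1 of
\cite{FST}, together with the normalisation adopted there.

\begin{hyp}\label{hyp:crit}
The operator $\cL+r$ is critical in the sense of \cite[Section~4.3]{Pinsky}.
The positive harmonic functions $h$ of $\cL+r$ and $\hh$ of its adjoint satisfy
$\int_\Omega\hh=\int_\Omega h\hh=1$.
\end{hyp}

The \emph{spine} is the diffusion $\zeta$ with generator
$\cG f=h^{-1}(\cL+r)(hf)$. We denote its law by $\bP_x$ and its semigroup by
$Q_tf=h^{-1}P_t(hf)$. Assumption~\ref{hyp:crit} says that the spine is positive
recurrent, with invariant probability $\Pi(\diff x)=h(x)\hh(x)\diff x$, and
that $\Pi(1/h)=1$; see \cite[Sections~4.3 and~4.9]{Pinsky}. We set
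\[
 \av f=\int_\Omega f\hh,\qquad \norm f=\int_\Omega\abs f\hh,\qquad
 \P_{\hh}=\int_\Omega\hh(x)\P_x\,\diff x,
\]
and $L^1$ always means $L^1(\hh(x)\diff x)$.

\subsubsection{The conjecture}

Conjecture~1.1 of \cite{FST} states that if, for some $\alpha\in(1,2)$ and
$c>0$,
\begin{equation}\label{eq:tail}
 \int_{\{h\ge z\}}\hh\sim cz^{-\alpha},\qquad z\to\infty,
\end{equation}
then the size and the genealogy of the population converge to those of an
$\alpha$-stable CSBP, when time is rescaled by $N$ and mass by
$N^{1/(\alpha-1)}$.

\section{Main results and heuristics}

This section is arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:structures} defines the genealogies.
Section~\ref{sec:criterion} gives the two general results, on convergence
(Theorem~\ref{thm:main}) and on survival (Theorem~\ref{thm:survival}).
\item Section~\ref{sec:conj} confronts them with the conjecture, in dimension
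one (Theorem~\ref{thm:one}) and in dimension two (Theorem~\ref{thm:strip}).
\item Section~\ref{sec:BBM} treats pushed fronts, and
Section~\ref{sec:heuristics} explains the method.
\end{enumerate}

\subsection{Genealogical structures}\label{sec:structures}

A marked metric measure space (mmm-space) $\cX=(\mathcal U,\mathsf d,\nu)$ is a
complete separable metric space with a finite measure $\nu$ on
$\mathcal U\times\Omega$. Its total mass is written $\abs\cX$. We use the
marked Gromov-weak topology \cite{DGP}. If $\cX$ is ultrametric, $s>0$, and $G$
is a non-negative functional of mmm-spaces vanishing on the null space, we put
\[
 \Sigma_sG(\cX)=\sum_B G(B),
\]
where $B$ runs over the closed balls of radius $s$, each equipped with the
restrictions of $\mathsf d$ and $\nu$.

\subsubsection{The stable genealogy}

Let $\alpha\in(1,2]$ and $\gamma=1/(\alpha-1)$. The CSBP $\Xi$ with branching
mechanism $\lambda^\alpha$ and $\Xi_0=1$ satisfies
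$\E[e^{-\lambda\Xi_t}]=e^{-u_t(\lambda)}$, where
\[
 u_t(\lambda)=\big(\lambda^{-1/\gamma}+t/\gamma\big)^{-\gamma},\qquad
 \partial_tu_t=-u_t^\alpha,\qquad
 \bar u_t\coloneqq u_t(\infty)=(\gamma/t)^\gamma .
\]
A constant in front of $\lambda^\alpha$ can be absorbed in the unit of mass.

The reduced process with horizon $t$ starts from one individual. At time
$t-s$, each individual branches at rate $1/s$, with offspring generating
function $((1-z)^\alpha-1+\alpha z)/(\alpha-1)$. Equip the boundary of this
tree with the time to the most recent common ancestor. Give each subtree the
mass $\lim_{s\to0}\#\{\text{its individuals at time }t-s\}/\bar u_s$. This is
the $\psi$-mm space of \cite[Definition~3.1]{FST} for
$\psi(\lambda)=\lambda^\alpha$. Taking the product of its measure with
$\hh(x)\diff x$ gives an mmm-space $\cX_t$. Let $\bn_t$ be $\bar u_t$ times the
law of $\cX_t$.

By \cite[Theorem~2.7.1]{DLG}, the number of individuals at time $t-s$ has
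generating function $1-u_{t-s}((1-z)\bar u_s)/\bar u_t$. Given this number, the
balls of radius $s$ are independent copies of $\cX_s$. Hence, for $0<s<t$,
\begin{equation}\label{eq:limit}
 \bn_t\big[1-e^{-\lambda\abs\cX}\big]=u_t(\lambda),\qquad
 \bn_t\big[1-e^{-\Sigma_sG}\big]=u_{t-s}\big(\bn_s[1-e^{-G}]\big).
\end{equation}
In particular $\bn_t[\abs\cX]=1$, and $\abs{\cX_t}>0$ almost surely.

\subsubsection{The genealogy of the branching diffusion}

Given a mass scale $a_N$, let $\cX^N_t$ be the set $\cN_{tN}$, equipped with
the time to the most recent common ancestor divided by $N$, and with the
measure $a_N^{-1}\sum_v\delta_{(v,X_v(tN))}$. Thus
$\abs{\cX^N_t}=Z_{tN}/a_N$.

\subsection{The effective branching mechanism and a convergence criterion}
\label{sec:criterion}

Fix a smooth function $g\ge0$ with compact support in $\Omega$ and $\av g=1$.
Define
\begin{equation}\label{eq:defphi}
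 J=\int_0^\infty\sum_{v\in\cN_t}g(X_v(t))\,\diff t,\qquad
 \varphi_\eps(x)=\E_x\big[1-e^{-\eps J}\big],\qquad
 \Theta(\eps)=\av{\varphi_\eps}.
\end{equation}
We shall see in Lemma~\ref{lem:stationary} that, for small $\eps$,
$\varphi_\eps$ solves the stationary equation
\begin{equation}\label{eq:elliptic}
 (\cL+r)\varphi_\eps=r\varphi_\eps^2-\eps g(1-\varphi_\eps),
\end{equation}
and that $\Theta(0+)=0$ and $\Theta'(0+)=\infty$. The function $\Theta$ is
therefore continuous, increasing and strictly concave. We call its inverse
\[
 \Psi=\Theta^{-1}
\]
the \emph{effective branching mechanism}. Since $\Psi(\theta)/\theta$ decreases
strictly to $0$ as $\theta\downarrow0$, the equation
\begin{equation}\label{eq:aN}
 Na_N\Psi(1/a_N)=1
\end{equation}
has a unique solution for every large real $N$.

\begin{theorem}\label{thm:main}
For $\alpha\in(1,2]$, the following statements are equivalent.
\begin{enumerate}[(i)]
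\item $\Psi$ is regularly varying at $0$ with index $\alpha$.
\item There is a sequence $a_N\to\infty$ such that, for the process started
from $\lfloor a_N\rfloor$ independent particles with density $\hh$,
$Z_{tN}/a_N$ converges in law to $\Xi_t$ for every $t>0$.
\item There are a sequence $a_N\to\infty$ and a point $x\in\Omega$ with the
following property. For every $t>0$ there are $\eta_N\ge0$, tending to $0$,
such that
\[
 \P_x(Z_{tN}>\eta_Na_N)\sim\frac{\bar u_t\,h(x)}{a_N},
\]
and $\cX^N_t$ converges in law to $\cX_t$ under
$\P_x(\,\cdot\mid Z_{tN}>\eta_Na_N)$.
\item For some $x\in\Omega$, the tail $y\mapsto\P_x(J>y)$ is regularly varying
at infinity with index $-1/\alpha$.
\end{enumerate}
In that case (iii) and (iv) hold for every $x$. The admissible sequences in
(ii) and (iii) are those equivalent to the solution of \eqref{eq:aN}, which is
regularly varying with index $\gamma$.
\end{theorem}

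The conclusion of \cite[Theorem~1]{FST} is statement (iii), with $\alpha<2$ and
$a_N$ proportional to $N^\gamma$. The moment hypotheses of that theorem thus
imply (i). Theorem~\ref{thm:main} also shows that (i) does not depend on the
choice of $g$, and that convergence of the size forces convergence of the
genealogy. Two facts about $\Psi$ hold in every dimension.

\begin{proposition}\label{prop:general}
As $\theta\to0$, $\Psi(\theta)/\theta^2\to V\coloneqq\av{rh^2}\in(0,\infty]$.
If $r$ is bounded and \eqref{eq:tail} holds, then
$\Psi(\theta)=O(\theta^\alpha)$.
\end{proposition}

So $V<\infty$ alone gives the Feller limit, with $a_N\sim VN$.

We turn to the threshold $\eta_N$. For a compact set $K\subset\Omega$, let
\[
 e_t^K(x)=\P_x\big(\exists v\in\cN_{2t}:\ X_v(s)\notin K\text{ for all }
 s\in[0,t]\big).
\]

\begin{theorem}\label{thm:survival}
Assume (i) and define $a_t$ by \eqref{eq:aN}. Then
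$\P_{\hh}(Z_t>0)\sim\gamma^\gamma/a_t$ as $t\to\infty$ if and only if
\begin{equation}\label{eq:K}\tag{K}
 \lim_{t\to\infty}a_t\av{e^K_t}=0\quad\text{for some compact set }
 K\subset\Omega .
\end{equation}
In that case, for every $x\in\Omega$,
\begin{equation}\label{eq:kolmogorov}
 \P_x(Z_t>0)\sim\frac{\gamma^\gamma h(x)}{a_t},
\end{equation}
and (iii) holds with $\eta_N=0$.
\end{theorem}

\subsection{The spatial power-law condition}\label{sec:conj}

For $\rho>0$, let $f$ be the unique bounded non-negative solution of
\begin{equation}\label{eq:EF}
 f''(s)=\rho s^{\rho-1}f(s)^2\quad(s>0),\qquad f(0)=1,
\end{equation}
and set $\kappa_\rho=-f'(0)\in(0,\infty)$; see Lemma~\ref{lem:string}. For
$\alpha\in(1,2)$ put
\begin{equation}\label{eq:Calpha}
 C_\alpha=(\alpha-1)\Big(\frac{\alpha}{(\alpha-1)(2-\alpha)}\Big)^{\alpha-1}
 \kappa_{\gamma-1}.
\end{equation}
For instance $\kappa_1=\sqrt{2/3}$, so that $C_{3/2}=1$.

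\begin{theorem}\label{thm:one}
Let $d=1$, and suppose that $r$ is bounded on $\{h\le1\}$. Assume that
\[
 T(z)\coloneqq\int_{\{h\ge z\}}r\hh
\]
is regularly varying at infinity with index $-\alpha$, where $\alpha\in(1,2)$.
Then $\Psi(\theta)\sim C_\alpha T(1/\theta)$ and \eqref{eq:K} holds. Hence
(i)--(iv) hold with $\eta_N=0$, and so does \eqref{eq:kolmogorov}.
\end{theorem}

In particular, the conjecture is true when $d=1$ and $r$ is bounded and tends
to a positive constant as $h\to\infty$. The weight $r$ cannot be dropped in
general (Remark~\ref{rem:timechange}). In the plane, the conjecture is false
with or without this weight.

\begin{theorem}\label{thm:strip}
Let $1<\alpha<\alpha'<2$. On $\Omega=\R\times(0,\pi)$ there is a uniformly
elliptic operator $\cL$ with smooth bounded coefficients such that, with
$r\equiv1/2$:
\begin{enumerate}[(a)]
\item Assumption~\ref{hyp:crit} holds, and \eqref{eq:tail} holds with exponent
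$\alpha$;
\item $\Psi(\theta)\sim c'\theta^{\alpha'}$ for some $c'>0$;
\item $\liminf_{t\to\infty}t^{5/2}\,\P_x(Z_t>0)>0$ for every $x\in\Omega$.
\end{enumerate}
\end{theorem}

By (b) and Theorem~\ref{thm:main}, this process has an $\alpha'$-stable limit
on the mass scale $N^{1/(\alpha'-1)}$, and no mass scale gives the conjectured
$\alpha$-stable limit. The range of $\alpha'$ is optimal up to its endpoints,
because Proposition~\ref{prop:general} excludes $\alpha'<\alpha$ when $r$ is
bounded. By (c), estimate \eqref{eq:kolmogorov} fails when $\alpha'<7/5$. Thus
\eqref{eq:K} does not follow from (i), and $\eta_N$ cannot be removed from
Theorem~\ref{thm:main}. We do not know whether, for $d=1$ and $\alpha<2$,
regular variation of $T$ is necessary for (i).

\subsection{Branching Brownian motion in the pushed regime}\label{sec:BBM}

\subsubsection{Model and survival probability}

The model of \cite{ST,FST} is
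\[
 \Omega=(0,\infty),\qquad \cL=\tfrac12\partial_{xx}-\mu\partial_x,\qquad
 r=\tfrac12(1+W),
\]
where $W\ge0$ is $C^1$ and supported in $[0,1]$. It is \emph{pushed} if the
principal Dirichlet eigenvalue of $\frac12\partial_{xx}+\frac12W$ is positive.
Write this eigenvalue as $\beta^2/2$, with $\beta>0$, and take
$\mu=\sqrt{1+\beta^2}$. Then Assumption~\ref{hyp:crit} holds, and there are
$c_1,c_2>0$ such that
\[
 h(x)=c_1e^{(\mu-\beta)x},\qquad \hh(x)=c_2e^{-(\mu+\beta)x},\qquad x\ge1;
\]
see \cite[Section~2.3]{FST}. For large $z$, therefore,
\begin{equation}\label{eq:cT}
 T(z)=c_Tz^{-\alpha},\qquad \alpha=\frac{\mu+\beta}{\mu-\beta},\qquad
 c_T=\frac{c_1^\alpha c_2}{2(\mu+\beta)} .
\end{equation}

\begin{cor}\label{cor:BBM}
For every pushed model and every $x>0$, as $t\to\infty$,
\[
 \frac{\P_x(Z_t>0)}{h(x)}\sim
 \begin{cases}
  \big((\alpha-1)C_\alpha c_T\,t\big)^{-1/(\alpha-1)}&\text{if }\alpha<2,\\
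  (2c_T\,t\log t)^{-1}&\text{if }\alpha=2,\\
  (Vt)^{-1}&\text{if }\alpha>2.
 \end{cases}
\]
Conditionally on $Z_{tN}>0$, the space $\cX^N_t$ converges in law to the stable
genealogy of index $\alpha\wedge2$. The three mass scales are
$(C_\alpha c_TN)^{1/(\alpha-1)}$, $2c_TN\log N$ and $VN$.
\end{cor}

\subsubsection{Related literature}

The fully pushed case $\alpha>2$ is due to Schertzer and Tourniaire \cite{ST}
and is stated for comparison. In the semipushed case $\alpha<2$, Tourniaire
\cite{Tourniaire} proved convergence of the size when $W$ is a step function.
Convergence of the genealogy, with a threshold $\eta_N$ and an unidentified
constant, is \cite[Theorem~2]{FST}. These papers do not cover $\alpha=2$. For
homogeneous branching, the exponent $(\mu+\beta)/(\mu-\beta)$ already appears
in Maillard's study of the number of absorbed particles \cite{Maillard}, which
also rests on a stationary nonlinear equation.

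Observed only at its visits to a compact set, a branching diffusion resembles a
Crump--Mode--Jagers process. Theorems~\ref{thm:main} and~\ref{thm:survival} are
thus related to the limit theory of such processes \cite{Sagitov}. In
particular, \eqref{eq:K} is an analogue of the condition that excludes
long-living particles in Vatutin's work on Bellman--Harris processes
\cite{Vatutin}.

\subsection{Heuristics for the proofs}\label{sec:heuristics}

Laplace functionals of the process solve $\partial_tU=(\cL+r)U-rU^2$. A small
solution relaxes to $\theta h$ in $L^1$, and $\theta$ then decreases at speed
$\av{rU^2}$. When $V=\infty$, this integral is carried by the region where $U$
is far from $\theta h$, and the $L^1$ approximation says nothing about it.

We avoid estimating the integral. The profile $\varphi_\eps$ is kept stationary
by a source of strength $\eps$. If the source is switched off, the profile
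should lose mass at speed $\eps=\Psi(\theta)$. Proposition~\ref{prop:step}
proves this up to a second-order error. The evolution is a contraction in
$L^1$, so every function close to $\theta h$ loses mass at the same speed, and
an Euler scheme leads to $\theta'=-\Psi(\theta)$.

Condition \eqref{eq:tail} counts the particles above level $z$ at a given time,
whereas the jump rate of the limit counts distinct families. The two quantities
can have different orders when a family remains at a high level for a long
time. This is what happens in Theorem~\ref{thm:strip}.

\section{The nonlinear semigroup of a branching diffusion}

\subsection{Many-to-one formulas and linear estimates}

We use the many-to-one formula in its stopping line form. If $\tau$ is a
stopping time for a single path and $F\ge0$ depends on the path up to $\tau$,
then
\begin{equation}\label{eq:m21}
 \E_x\Big[\sum_{\text{lines stopped at }\tau}F\Big]
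 =h(x)\,\bE_x\Big[\frac{F}{h(\zeta_\tau)};\ \tau<\infty\Big].
\end{equation}
Since the spine is conservative and $\Pi$ is invariant, $P_th=h$,
$\av{P_tF}=\av F$ and $\norm{P_tF}\le\norm F$. The spine has a positive
transition density. By Doob's theorem, $Q_t(x,\cdot)\to\Pi$ in total variation
for every $x$.

\begin{lemma}\label{lem:linear}
For every compact $K\subset\Omega$ there is a constant $C_K$ such that
\begin{equation}\label{eq:harnack}
 \abs{P_tF(x)}\le C_K\norm F\,h(x),\qquad x\in K,\ t\ge1,\ F\in L^1 .
\end{equation}
Moreover, $P_tF\to\av Fh$ in $L^1$ and pointwise as $t\to\infty$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that $\Pi(K)>0$. For $f\ge0$ continuous with compact support,
the parabolic Harnack inequality gives $Q_1f(x)\le CQ_2f(y)$ for all
$x,y\in K$. Integrating over $y\in K$ against $\Pi$ shows that
$Q_1(x,\cdot)\le C_K\Pi$. This is \eqref{eq:harnack} for $t=1$, and the general
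case follows by applying it to $P_{t-1}F$. Convergence in $L^1$ follows from
Doob's theorem when $F/h$ is bounded, and by density in general. Pointwise
convergence follows from \eqref{eq:harnack} applied to $P_{t-1}F-\av Fh$.
\end{proof}

In particular, $\E_x[Z_t]=P_t1(x)$ is finite for $t\ge1$ and tends to $h(x)$.
For measurable $f\colon\Omega\to[0,1]$, put
\[
 U_tf(x)=1-\E_x\Big[\prod_{v\in\cN_t}\big(1-f(X_v(t))\big)\Big].
\]
By the branching property, $(U_t)$ is an order-preserving semigroup. It
satisfies
\begin{equation}\label{eq:contraction}
 \abs{U_tf-U_tf'}\le P_t\abs{f-f'},\qquad
 U_t(1\wedge cf)\le c\,U_tf\quad(c\ge1).
\end{equation}
The first inequality follows from
$\abs{\prod x_i-\prod y_i}\le\sum\abs{x_i-y_i}$ on $[0,1]$. The second follows
from $1-\prod_i(1-f_i)=\sum_if_i\prod_{j<i}(1-f_j)$. Thus $U_tf\le P_tf$, and
$U_t$ is a contraction in $L^1$.

\begin{lemma}\label{lem:linearise}
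Let $\theta_n\to0$, $f_n\colon\Omega\to[0,1]$ and $0\le F\in L^1$. Set
$\Delta=\limsup_n\norm{f_n/\theta_n-F}$. For every $s\ge1$ and $x\in\Omega$,
\[
 \limsup_n\norm{U_sf_n/\theta_n-P_sF}\le\Delta,\qquad
 \limsup_n\abs{U_sf_n(x)/\theta_n-P_sF(x)}\le C_x\Delta,
\]
where $C_x$ depends only on $x$.
\end{lemma}

\begin{proof}
Let $F'=F\wedge m$. By dominated convergence,
$U_s(\theta_nF')/\theta_n\to P_sF'$ pointwise and in $L^1$. Compare $f_n$ with
$\theta_nF'$ by \eqref{eq:contraction} and \eqref{eq:harnack}, and let
$m\to\infty$.
\end{proof}

\subsection{The stationary profile}

Put \emph{flags} on the tree according to a Poisson process, at rate
$\eps g(x)$ on a particle located at $x$. Then $\varphi=\varphi_\eps$ is the
probability that there is a flag, and $U_t\varphi$ is the probability that
there is a flag after time $t$. The mean number of flags before time $t$ is
$R_t=\eps\int_0^tP_sg\,\diff s$. With $c_g=\sup(g/h)$, we obtain
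\begin{equation}\label{eq:D}
 0\le\varphi-U_t\varphi\le R_t\le c_g\,\eps t\,h .
\end{equation}

\begin{lemma}\label{lem:stationary}
Write $\theta=\Theta(\eps)$ and let $\eps\to0$. Then:
\begin{enumerate}[(a)]
\item $\theta\to0$ and $\eps/\theta\to0$;
\item $\varphi_\eps\le C\theta h$ on $\Omega$, and $\varphi_\eps/\theta\to h$
in $L^1$ and pointwise;
\item $\varphi_\eps$ solves \eqref{eq:elliptic}, and
$\av{r\varphi_\eps^2}\sim\eps=\Psi(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotone convergence,
$\theta/\eps\to\E_{\hh}[J]=\int_0^\infty\av{P_sg}\diff s=\infty$. By
\eqref{eq:D},
\begin{equation}\label{eq:sub}
 \varphi\le P_t\varphi+c_g\eps th .
\end{equation}
Taking $t=1$ and using \eqref{eq:harnack} gives $\varphi\le C\theta h$ on the
support of $g$. A line must reach this support before it carries a flag. A
union bound and \eqref{eq:m21} therefore extend the inequality to $\Omega$.

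Let $w=\varphi/(\theta h)$, so that $w\le C$ and $\Pi(w)=1$. For fixed $t$,
\eqref{eq:sub} gives
\[
 w(x)\le1+C\norm{Q_t(x,\cdot)-\Pi}_{\mathrm{TV}}+o(1).
\]
Hence $(w-1)_+\to0$ pointwise, and
$\norm{\varphi/\theta-h}=2\Pi((w-1)_+)\to0$.

Now take the subtree spanned by the root and the flags, and cut it at time $t$.
Its leaves are the particles at time $t$ with a flag among their descendants,
and the flags before time $t$ with no further flag among their descendants.
Their mean number is finite. If this binary tree is not empty, it has exactly
one more leaf than it has branch points. Taking expectations,
\begin{equation}\label{eq:mild}
 \varphi+\int_0^tP_s(r\varphi^2)\,\diff s
 =P_t\varphi+\eps\int_0^tP_s\big(g(1-\varphi)\big)\,\diff s .
\end{equation}
This is the mild form of \eqref{eq:elliptic}, and interior elliptic regularity
makes $\varphi$ a classical solution. Integrating \eqref{eq:mild} against $\hh$
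gives $\av{r\varphi^2}=\eps\av{g(1-\varphi)}\le\eps$. By Fatou's lemma,
$\liminf\eps/\theta^2\ge\av{rh^2}>0$. Therefore $\theta\to0$ and
$\av{g\varphi}\to0$, which completes (a) and (c). Finally,
$\varphi(x)=U_1\varphi(x)+O(\eps)$ by \eqref{eq:D}, and
$U_1\varphi(x)/\theta\to h(x)$ by Lemma~\ref{lem:linearise}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
We have $\Psi(\theta)/\theta^2\sim\av{r(\varphi_\eps/\theta)^2}$. This tends to
$V$, by dominated convergence if $V<\infty$ and by Fatou's lemma otherwise. If
$r$ is bounded, then $\Psi(\theta)\le C\av{(1\wedge\theta h)^2}$ for small
$\theta$. Under \eqref{eq:tail}, the right-hand side is $O(\theta^\alpha)$.
\end{proof}

\subsection{Switching off the source}

Call the two children of a particle left and right. Each subtree that branches
off the line of $v\in\cN_t$ then lies to its left or to its right. Let
$A_t=\int_0^t(r\varphi)(\zeta_s)\diff s$. Denote by $I^1_v$ the indicator that
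the left subtrees carry no flag at any time. Denote by $I^2_v$ the indicator
that this holds on both sides. Then
\begin{equation}\label{eq:m21flags}
 \E_x\Big[\sum_{v\in\cN_t}F(X_v)\,I^k_v\Big]
 =h(x)\,\bE_x\Big[\frac{F(\zeta)}{h(\zeta_t)}\,e^{-kA_t}\Big],\qquad k=1,2.
\end{equation}
Indeed, sum over the number $n$ of branchings along the line and over the side
chosen at each of them. A path of the $\cL$-diffusion then receives the weight
\[
 e^{-\int_0^tr}\sum_{n\ge0}\frac1{n!}\Big(\int_0^tr\,(2-k\varphi)\Big)^n
 =e^{\int_0^tr}\,e^{-k\int_0^tr\varphi},
\]
and \eqref{eq:m21flags} follows by the $h$-transform. The use of a leftmost
particle in the next proof is borrowed from Lyons, Pemantle and Peres
\cite{LPP}.

\begin{proposition}[One-step estimate]\label{prop:step}
Let $\theta_n\to0$ and $t_n\to\infty$, with
$t_n\Psi(\theta_n)/\theta_n\to\delta\in[0,1]$. Let
$f_n\colon\Omega\to[0,1]$ satisfy $f_n/\theta_n\to F$ in $L^1$, where
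$\av F=1$. Then
\[
 \limsup_n\norm[\Big]{\frac{U_{t_n}f_n}{\theta_n}-(1-\delta)h}\le2c_g\delta^2,
 \qquad
 \limsup_n\abs[\Big]{\frac{U_{t_n}f_n(x)}{\theta_n}-(1-\delta)h(x)}
 \le2c_gC_x\delta^2 .
\]
\end{proposition}

\begin{proof}
We drop the index $n$, and put $\eps=\Psi(\theta)$ and $\varphi=\varphi_\eps$.
Thus $\eps t/\theta\to\delta$. We begin with the case $f=\varphi$.

Suppose that the tree has a flag, but none before time $t$. This event has
probability at least $\varphi-R_t$. On it, the leftmost $v\in\cN_t$ with a flag
among its descendants satisfies $I^1_v=1$. By \eqref{eq:m21flags},
\[
 \varphi(x)-R_t(x)\le h(x)\,\bE_x\big[e^{-A_t}(\varphi/h)(\zeta_t)\big].
\]
Integrating against $\hh$ gives
$\theta-\eps t\le\theta\,\bE_\Pi[e^{-A_t}]+\norm{\varphi-\theta h}$. By
Lemma~\ref{lem:stationary},
\begin{equation}\label{eq:killing}
 \bE_\Pi\big[1-e^{-A_t}\big]\le\delta+o(1).
\end{equation}

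Next, $D_t\coloneqq\varphi-U_t\varphi$ is at least the probability that there
is exactly one flag, and that it occurs before time $t$. By the Mecke formula
and \eqref{eq:m21flags},
\[
 D_t(x)\ge\eps h(x)\int_0^t\bE_x\Big[\frac{g(1-\varphi)}{h}(\zeta_s)\,
 e^{-2A_s-\eps\int_0^sg(\zeta_u)\diff u}\Big]\diff s .
\]
The formula for $R_t$ is the same, without the exponential and without the
factor $1-\varphi$. Both $\eps t$ and the supremum of $\varphi$ on the support
of $g$ tend to $0$. Also, $1-e^{-2A_s}\le2(1-e^{-A_t})$ for $s\le t$. Since
$D_t\le R_t$, we deduce from \eqref{eq:killing} that
\[
 \norm{R_t-D_t}\le c_g\,\eps t\,\big(2\delta+o(1)\big).
\]
Lemma~\ref{lem:linear} gives $\norm{R_t-\eps th}=o(\eps t)$, and we know that
$\norm{\varphi-\theta h}=o(\theta)$. These three estimates prove the first
inequality for $f=\varphi$.

For general $f$, fix $s\ge1$. By Lemmas~\ref{lem:linearise}
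and~\ref{lem:stationary},
$\limsup\norm{U_sf-\varphi}/\theta\le\norm{P_sF-h}$. Apply the contraction
$U_{t-s}$, use the first case at time $t-s$, and let $s\to\infty$. This proves
the first inequality. The second follows from the first at time $t-1$ and from
Lemma~\ref{lem:linearise}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:stationary}, $\E_x[1-e^{-\eps J}]\sim\Theta(\eps)h(x)$ for
every $x$. Statement (i) means that $\Theta$ is regularly varying with index
$1/\alpha\in(0,1)$. By Karamata's Tauberian theorem
\cite[Corollary~8.1.7]{BGT}, this is equivalent to (iv), for one or for all
$x$. The rest of the proof has three steps.
\begin{enumerate}
\item[(A)] Under (i), the rescaled semigroup $U$ converges to $u$. This gives
(ii).
\item[(B)] Applying (A) at successive depths in the tree gives (iii).
\item[(C)] Each of (ii) and (iii) implies (i).
\end{enumerate}
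In Steps (A) and (B) we assume (i), and $a_N$ is equivalent to the solution of
\eqref{eq:aN}. It is then regularly varying with index $\gamma$, and
\begin{equation}\label{eq:psiN}
 Na_N\Psi(\lambda/a_N)\longrightarrow\lambda^\alpha,\qquad\lambda>0 .
\end{equation}
In all three steps, $\ell$ denotes either the functional $\ell(f)=\av f$, or
the functional $\ell(f)=f(x)/h(x)$ for some $x\in\Omega$.

\subsection{Step (A)}

\begin{proposition}\label{prop:averaging}
Let $t_N/N\to t>0$, and let $f_N\colon\Omega\to[0,1]$ satisfy $a_Nf_N\to F$ in
$L^1$. Then $a_NU_{t_N}f_N\to u_t(\av F)\,h$ in $L^1$ and pointwise.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linearise}, it suffices to prove convergence in $L^1$. Let
$\lambda=\av F$. If $\lambda=0$, use $Uf\le Pf$. Otherwise take an integer
$n>t\lambda^{\alpha-1}$, and define
\[
 \lambda_0=\lambda,\qquad\lambda_{j+1}=\lambda_j-\frac tn\lambda_j^\alpha,
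 \qquad f_N^0=f_N,\qquad f_N^j=1\wedge\frac{\lambda_jh}{a_N}\quad(j\ge1).
\]
Apply Proposition~\ref{prop:step} with $\theta=\lambda_j/a_N$ and time $t_N/n$.
By \eqref{eq:psiN}, $\delta=t\lambda_j^{\alpha-1}/n$. Hence
\[
 \limsup_Na_N\norm[\big]{U_{t_N/n}f_N^j-f_N^{j+1}}
 \le2c_g\lambda^{2\alpha-1}t^2/n^2 .
\]
Since $U$ is a contraction, these errors add up to
\[
 \limsup_N\norm{a_NU_{t_N}f_N-\lambda_nh}\le2c_g\lambda^{2\alpha-1}t^2/n .
\]
The numbers $\lambda_j$ form the Euler scheme for $u'=-u^\alpha$, so
$\lambda_n\to u_t(\lambda)$ as $n\to\infty$.
\end{proof}

For the initial condition in (ii), and with $f_N\equiv1-e^{-\lambda/a_N}$,
\begin{equation}\label{eq:laplace}
 \E\big[e^{-\lambda Z_{tN}/a_N}\big]
 =\big(1-\av{U_{tN}f_N}\big)^{\lfloor a_N\rfloor}.
\end{equation}
This tends to $e^{-u_t(\lambda)}$, which proves (ii).

\subsection{Step (B)}

Define size-biased measures on the set of non-null mmm-spaces by
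\[
 \widehat\P^\ell_{N,t}[G]
 =a_N\,\ell\Big(\E_\cdot\big[\abs{\cX^N_t}\,G(\cX^N_t)\big]\Big),\qquad
 \widehat\bn_t[G]=\bn_t\big[\abs\cX\,G\big].
\]
The second is a probability measure. The first has total mass
$\ell(P_{tN}1)$, which tends to $1$.

\begin{proposition}\label{prop:biased}
For every $t>0$ and every $\ell$, $\widehat\P^\ell_{N,t}\to\widehat\bn_t$
weakly.
\end{proposition}

We use functionals that are additive over balls, in the spirit of the truncated
polynomials of \cite{GGR}. Fix $0=s_0<s_1<\dots<s_m$. Let $\mathcal C_0$
consist of the functionals $\int f(x)\,\nu(\diff v,\diff x)$, with $f\ge0$
bounded and continuous. Let $\mathcal A_j$ consist of the finite sums of
non-empty finite products of elements of $\mathcal C_j$, and let
\[
 \mathcal C_{j+1}=\{\Sigma_{s_{j+1}}G:\ G\in\mathcal A_j\}.
\]
Each $\mathcal C_j$ is a convex cone containing $\abs\cX$. By induction, each
$G\in\mathcal A_j$ is at most $C(\abs\cX+\abs\cX^k)$ for some $C$ and $k\ge1$.
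Consequently $(1-e^{-G})/\abs\cX$ is bounded.

\begin{lemma}\label{lem:induction}
Let $t>s_j$ and $G_1,\dots,G_n\in\mathcal A_j$. For every $\ell$, the law of
$(\abs\cX,G_1,\dots,G_n)$ under $\widehat\P^\ell_{N,t}$ converges weakly to its
law under $\widehat\bn_t$.
\end{lemma}

\begin{proof}
We argue by induction on $j$. We first show that, for $H\in\mathcal C_j$,
\begin{equation}\label{eq:additive}
 a_N\,\ell\Big(\E_\cdot\big[1-e^{-H(\cX^N_t)}\big]\Big)
 \longrightarrow\bn_t\big[1-e^{-H}\big].
\end{equation}
If $j=0$ and $H=\int f\diff\nu$, then $H=\av f\abs\cX$ under $\bn_t$. The claim
follows from \eqref{eq:limit} and Proposition~\ref{prop:averaging}, applied to
$1-e^{-f/a_N}$.

If $j\ge1$, write $H=\Sigma_sG$ with $s=s_j$ and $G\in\mathcal A_{j-1}$. Put
$f_N(y)=\E_y[1-e^{-G(\cX^N_s)}]$. By the branching property at time $(t-s)N$,
the left-hand side of \eqref{eq:additive} equals $a_N\ell(U_{(t-s)N}f_N)$. The
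induction hypothesis applies at time $s>s_{j-1}$. For each of the functionals
$\ell'$ under consideration, it gives
\[
 a_N\ell'(f_N)=\widehat\P^{\ell'}_{N,s}\Big[\frac{1-e^{-G}}{\abs\cX}\Big]
 \longrightarrow c\coloneqq\bn_s[1-e^{-G}].
\]
So $a_Nf_N\to ch$ pointwise and $\av{a_Nf_N}\to c$. By Scheff\'e's lemma,
$a_Nf_N\to ch$ in $L^1$. Proposition~\ref{prop:averaging} and \eqref{eq:limit}
now yield \eqref{eq:additive}.

Apply \eqref{eq:additive} to $H+\lambda\abs\cX$. Both sides are concave and
differentiable in $\lambda>0$, so their derivatives converge:
\[
 \widehat\P^\ell_{N,t}\big[e^{-H-\lambda\abs\cX}\big]\longrightarrow
 \widehat\bn_t\big[e^{-H-\lambda\abs\cX}\big].
\]
Since $\mathcal C_j$ is a convex cone, this is the convergence of the joint
Laplace transform of $\abs\cX$ and any finite family in $\mathcal C_j$. The
total masses also converge, so the joint laws converge weakly. Elements of
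$\mathcal A_j$ are continuous functions of such families.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:biased}]
Consider a graph on $\{1,\dots,k\}$ whose edges $\{i,i'\}$ carry labels
$s_{ii'}\in\{s_1,\dots,s_j\}$. For bounded continuous $f_i\ge0$, set
\[
 \Phi(\cX)=\int\prod_{\text{edges}}\indic_{\{\mathsf d(v_i,v_{i'})\le s_{ii'}\}}
 \prod_{i=1}^kf_i(x_i)\,\nu(\diff v_i,\diff x_i).
\]
We claim that $\Phi\in\mathcal A_j$ on ultrametric spaces. This is clear for
$j=0$, when there is no edge. In general, $\Phi$ is a product over the
connected components of the graph. By ultrametricity, the points of one
component must lie in a single ball of radius $s_j$. The corresponding factor
is therefore $\Sigma_{s_j}\Phi'$, where $\Phi'$ is associated with the
component deprived of its edges labelled $s_j$. The claim follows by induction.

Let $\chi\ge0$ be bounded and continuous on $(0,\infty)$. If all labels are
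less than $t$, Lemma~\ref{lem:induction} gives
\[
 \widehat\P^\ell_{N,t}\big[\chi(\abs\cX)\,\Phi/\abs\cX^k\big]\longrightarrow
 \widehat\bn_t\big[\chi(\abs\cX)\,\Phi/\abs\cX^k\big].
\]
Constraints with a label at least $t$ are void, and the $s_j$ were arbitrary.
So the convergence holds for all positive labels. These quantities are the
joint distribution functions of the distances in a sample of size $k$, weighted
by $\prod f_i(x_i)$. Hence, under the measures tilted by $\chi(\abs\cX)$, the
distances and marks of every finite sample converge jointly in law.

For random mmm-spaces of mass one, convergence of all sample laws to those of a
given random mmm-space implies convergence in law \cite[Theorem~5]{DGP}. The
normalised spaces thus converge under every tilt $\chi$. This is joint
convergence of the total mass and the normalised space, as required.
\end{proof}

Take $\ell(f)=f(x)/h(x)$, and let $\eta>0$ not be an atom of $\abs{\cX_t}$.
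Multiplying by $\indic_{\{\abs\cX>\eta\}}/\abs\cX$ in
Proposition~\ref{prop:biased}, we obtain
\[
 \frac{a_N}{h(x)}\,\P_x\big(\cX^N_t\in\cdot\,,\ \abs{\cX^N_t}>\eta\big)
 \longrightarrow\bn_t\big(\,\cdot\,,\ \abs\cX>\eta\big)
\]
weakly. As $\eta\to0$, the right-hand side tends to $\bn_t$, which has mass
$\bar u_t$. A diagonal choice of $\eta_N$ gives (iii) for every $x$.

\subsection{Step (C)}

Assume (ii) or (iii), for some sequence $a_N\to\infty$. Fix $\lambda>0$, and
put $\theta_N=\lambda/a_N$ and $f_N\equiv1-e^{-\theta_N}$. We claim that, for
one of the functionals $\ell$,
\begin{equation}\label{eq:converse}
 \ell(U_{tN}f_N)/\theta_N\longrightarrow u_t(\lambda)/\lambda,\qquad t>0.
\end{equation}
Under (ii), this follows from \eqref{eq:laplace}. Under (iii), write
$\bar Z=Z_{tN}/a_N$. Fatou's lemma gives
\[
 \liminf_N\frac{a_N}{h(x)}\E_x[\bar Z;\ \bar Z>\eta_N]\ge\bn_t[\abs\cX]=1,
\]
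whereas $a_N\E_x[\bar Z]/h(x)\to1$. So $a_N\E_x[\bar Z;\bar Z\le\eta_N]\to0$.
The event $\{\bar Z\le\eta_N\}$ is thus negligible in
$a_N\E_x[1-e^{-\lambda\bar Z}]$, and \eqref{eq:converse} follows.

Let $k\in[0,\infty]$ be a limit point of $N\Psi(\theta_N)/\theta_N$, and pass
to a corresponding subsequence. Suppose that $k=\infty$. For $\delta\in(0,1)$,
the time $\tau_N=\delta\theta_N/\Psi(\theta_N)$ tends to infinity and is
$o(N)$. We have $U_{tN}f_N\le P_{tN-\tau_N}U_{\tau_N}f_N$. By
Proposition~\ref{prop:step} and \eqref{eq:harnack},
\[
 u_t(\lambda)/\lambda\le1-\delta+C\delta^2\qquad\text{for all }t>0,
\]
where $C$ depends on neither $t$ nor $\delta$. For small $\delta$ this
contradicts $u_{0+}(\lambda)=\lambda$. Hence $k<\infty$.

Proposition~\ref{prop:step} now gives
$\abs{u_t(\lambda)/\lambda-(1-tk)}\le Ct^2k^2$ for small $t$. Differentiating
at $t=0$ shows that $k=\lambda^{\alpha-1}$. Thus \eqref{eq:psiN} holds for the
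given sequence. In other words, the monotone function $\Gamma(y)=y\Psi(1/y)$
satisfies $N\Gamma(a_Ny)\to y^{1-\alpha}$ for all $y>0$. Since $a_N\to\infty$
and $(N+1)/N\to1$, this forces $\Gamma$ to be regularly varying with index
$1-\alpha$ \cite[Section~VIII.8, Lemma~3]{Feller}. This is (i). Finally,
$N\Gamma(a_N)\to1$ shows that $a_N$ is equivalent to the solution of
\eqref{eq:aN}.\qed

\section{Proof of Theorem~\ref{thm:survival}}

Write $q_t(x)=\P_x(Z_t>0)=U_t1(x)$ and $y(t)=a_t\norm{q_t}$. Recall that
$\bar u_1=\gamma^\gamma$. We have $q_t\ge U_t(1-e^{-\lambda/a_t})$. Applying
Proposition~\ref{prop:averaging} and letting $\lambda\to\infty$, we get
$\norm{(\bar u_1h-a_tq_t)_+}\to0$. Therefore $\liminf y(t)\ge\bar u_1$, and
\begin{equation}\label{eq:scheffe}
 \limsup_{t\to\infty}y(t)\le\bar u_1\iff a_tq_t\to\bar u_1h\ \text{ in }L^1 .
\end{equation}

\emph{Necessity.} Suppose that $y(t)\to\bar u_1$. Let $K$ be a compact set with
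non-empty interior, and let $\tau_K$ be its hitting time. By a union bound at
time $t$ and \eqref{eq:m21},
\[
 a_t\av{e_t^K}\le\bE_\Pi\Big[\frac{a_tq_t}{h}(\zeta_t);\ \tau_K>t\Big]
 \le\norm{a_tq_t-\bar u_1h}+\bar u_1\bP_\Pi(\tau_K>t).
\]
This tends to $0$, by \eqref{eq:scheffe} and recurrence.

\emph{Sufficiency.} Assume \eqref{eq:K}. By \eqref{eq:harnack},
$q_t\le P_1q_{t-1}\le m_th$ on $K$, where $m_t=C_K\norm{q_{t-1}}$. A line that
is alive at time $2t$ either avoids $K$ during $[0,t]$, or hits $K$ and then
survives for a further time at least $t$. By \eqref{eq:m21},
\[
 q_{2t}\le e^K_t+1\wedge(m_th).
\]
Fix $s,\lambda>0$. Using both parts of \eqref{eq:contraction},
\[
 \norm{q_{(2+s)t}}\le\av{e^K_t}
 +\max\Big(1,\frac{a_tm_t}{\lambda}\Big)\,
 \norm[\Big]{U_{st}\Big(1\wedge\frac{\lambda h}{a_t}\Big)} .
\]
By Proposition~\ref{prop:averaging}, the last norm is
$(u_s(\lambda)+o(1))/a_t$, and $u_s(\lambda)\le\bar u_s$. Regular variation of
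$a_t$ then gives
\begin{equation}\label{eq:bootstrap}
 y\big((2+s)t\big)\le\big((2+s)^\gamma\bar u_s+o(1)\big)
 \max\Big(1,\frac{2C_K\,y(t-1)}{\lambda}\Big).
\end{equation}
First take $s=1$ and $\lambda$ large. Then $y(3t)\le C+\frac12y(t-1)$ for all
large $t$. Since $y$ is locally bounded, it is bounded. Next take
$\lambda\ge2C_K\sup y$. Then \eqref{eq:bootstrap} gives
$\limsup y\le(1+2/s)^\gamma\bar u_1$, and we let $s\to\infty$.

By \eqref{eq:scheffe}, $a_tq_{t-1}\to\bar u_1h$ in $L^1$.
Lemma~\ref{lem:linearise} then gives \eqref{eq:kolmogorov}. Thus
$\P_x(Z_{tN}>0)\sim\bar u_th(x)/a_N$, which is equivalent to
$\P_x(Z_{tN}>\eta_Na_N)$. The total variation distance between the two
conditional laws tends to $0$, so (iii) holds with $\eta_N=0$.\qed

\section{Branching diffusions in an interval}

\subsection{A scaling lemma}

The following lemma is used to compute $\Psi$ both in an interval and in the
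strip. We set $\kappa_0=1$.

\begin{lemma}\label{lem:string}
Let $M$ be continuous and non-decreasing on $[0,\infty)$, with $M(0)=0$, and
regularly varying at infinity with index $\rho\ge0$. Define $s_\theta$ by
$\theta s_\theta M(s_\theta)=1$. Let $w_\theta\ge0$ be bounded convex $C^1$
functions on $[0,\infty)$. Suppose that, as $\theta\to0$,
$w_\theta(0)\sim\theta$ and
\[
 \diff w_\theta'=\big(w_\theta^2+o(\theta^2)\big)\,\diff M
\]
uniformly on $[0,Bs_\theta]$, for every $B$. Then
$-w_\theta'(0)\sim\kappa_\rho\,\theta/s_\theta$.
\end{lemma}

\begin{proof}
Put $f_\theta(s)=w_\theta(ss_\theta)/\theta$ and
$M_\theta(s)=M(ss_\theta)/M(s_\theta)$. Then $M_\theta(s)\to s^\rho$ for $s>0$,
and
\[
 f_\theta'(s)-f_\theta'(0)=\int_0^s\big(f_\theta^2+o(1)\big)\diff M_\theta .
\]
Being bounded and convex, $f_\theta$ is non-increasing, and
$\abs{f'_\theta(1)}\le f_\theta(0)$. Hence
$\sup\abs{f'_\theta}=\abs{f'_\theta(0)}\le2+o(1)$. Every sequence $\theta\to0$
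thus has a subsequence along which $f_\theta\to f$ locally uniformly and
$f'_\theta(0)\to-\kappa$. The limit satisfies $0\le f\le1$ and
\[
 f(s)=1-\kappa s+\int_{[0,s]}(s-u)f(u)^2\,\diff(u^\rho),
\]
where $\diff(u^0)$ is the Dirac mass at $0$. If $\rho=0$, boundedness forces
$\kappa=1$.

If $\rho>0$, then $f$ solves \eqref{eq:EF}. The difference of two bounded
non-negative solutions vanishes at $0$ and is convex wherever it is positive.
If it were positive somewhere, it would be unbounded. So the solution is
unique, and $\kappa=\kappa_\rho$. This number is positive because $f$ is
bounded, convex and not constant. (Applied to the functions $w_\theta$ of the
next subsection, the argument also proves that a solution exists.)
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}\label{sec:proofone}

\emph{Step 1. Natural scale.} Choose $K=[x_1,x_2]\subset\Omega$ containing the
support of $g$. The speed measure of the spine can be taken to be $\Pi$. Then
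\[
 \cG=\frac{\diff}{\diff\Pi}\frac{\diff}{\diff S},\qquad
 S'=\frac{2}{\sigma\sigma^*\,h\hh},
\]
and recurrence means that $S$ maps $\Omega$ onto $\R$. The identity
$\cG(1/h)=r/h$ reads
\[
 \diff\Big(\frac{\diff(1/h)}{\diff S}\Big)=r\hh\,\diff x .
\]
So $1/h$ is a positive convex function of $S\in\R$. Its infimum is $0$, because
$h$ is unbounded. After a reflection if necessary, $1/h$ decreases strictly to
$0$ as $S\to+\infty$, and grows at least linearly as $S\to-\infty$. Its
derivative vanishes at $+\infty$, and hence equals $-T(h)$. With $z=h(x)$, this
says that $\diff S=\diff z/(z^2T(z))$.

Normalise by $S(x_2)=0$, and put $M=\int_{x_2}^xrh^2\hh$, so that
$\diff M=-z^2\diff T(z)$. By Karamata's theorem, as $z\to\infty$,
\begin{equation}\label{eq:SM}
 S\sim\frac1{(\alpha-1)zT(z)},\qquad M\sim\frac{\alpha}{2-\alpha}z^2T(z).
\end{equation}
As a function of $S$, $M$ is therefore regularly varying with index
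$(2-\alpha)/(\alpha-1)=\gamma-1$.

\emph{Step 2. The mechanism.} Let $\eps=\Psi(\theta)$, and regard
$w_\theta=\varphi_\eps/h$ as a function of $S\ge0$. By
Lemma~\ref{lem:stationary}, it is bounded, $w_\theta(0)\sim\theta$, and
$\diff w'_\theta=w_\theta^2\diff M=r\varphi_\eps^2\hh\,\diff x$. In particular
it is convex and $w_\theta'(\infty)=0$. The function $rh$ is bounded on
$\{x\le x_2\}$, so this region contributes $O(\theta^2)$ to
$\av{r\varphi_\eps^2}$. Lemmas~\ref{lem:stationary} and~\ref{lem:string} give
\begin{equation}\label{eq:flux}
 \Psi(\theta)\sim-w_\theta'(0)+O(\theta^2)
 \sim\kappa_{\gamma-1}\,\theta/s_\theta,
\end{equation}
where we used $\theta/s_\theta=\theta^2M(s_\theta)$ and $M(\infty)=\infty$. By
\eqref{eq:SM}, the point $S=s_\theta$ corresponds to a level
$z_\theta\sim(\alpha-1)(2-\alpha)/(\alpha\theta)$. Hence
\[
 \Psi(\theta)\sim\kappa_{\gamma-1}(\alpha-1)\,\theta z_\theta T(z_\theta)
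 \sim C_\alpha T(1/\theta).
\]

\emph{Step 3. Condition \eqref{eq:K}, left of $K$.} Let $I_-$ and $I_+$ be the
left and right components of $\Omega\setminus K$. A line that avoids $K$ during
$[0,t]$ stays in one of them. We use the following consequence of the Markov
property. If the mean exit time from a set is at most $E$ from every starting
point, then the probability of staying in it for a time $s$ is at most
$2^{1-s/(2E)}$.

By \eqref{eq:m21} and the reversibility of the spine,
\begin{equation}\label{eq:reversal}
 \int_{I_\pm}e^K_t\hh
 \le\bE_\Pi\Big[\frac1{h(\zeta_t)};\ \zeta([0,t])\subset I_\pm\Big]
 =\int_{I_\pm}\hh(x)\,\bP_x(\tau_K>t)\,\diff x .
\end{equation}
On $I_-$ we have $\abs{S-S(x_1)}\le C/h$ by Step~1. The formula for the Green
function in natural scale then gives
\[
 \sup_{x\in I_-}\bE_x[\tau_K]\le\int_{I_-}\abs{S-S(x_1)}\,\diff\Pi
 \le C\int_\Omega\hh<\infty .
\]
The contribution of $I_-$ is thus exponentially small in $t$, and in particular
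it is $o(1/a_t)$.

\emph{Step 4. Condition \eqref{eq:K}, right of $K$.} Let
$\delta=(\alpha-1)/4$. For $j\ge0$, set $z_j=2^{-j}a_t$ and
$t_j=(1-2^{-j\delta})t$. Consider a line that stays in $I_+$ during $[0,t]$.
Let $j$ be the first index such that the line visits $\{h\ge z_j\}$ during
$[t_j,t]$. It exists because $h\ge h(x_2)>0$ on $I_+$. If $j=0$, the line
reaches $\{h\ge a_t\}$ before $K$. If $j\ge1$, it stays in
$D_j=I_+\cap\{h<z_{j-1}\}$ during $[t_{j-1},t_j]$.

For each $j$, stop the lines at their first visit to $\{h\ge z_j\}$ after time
$t_j$, and apply \eqref{eq:m21}. This gives
\begin{equation}\label{eq:multiscale}
 a_t\int_{I_+}e^K_t\hh\le\sum_{j\ge0}2^j\pi_j(t),
\end{equation}
where
\[
 \pi_0(t)=\bP_\Pi\big(\zeta\text{ reaches }\{h\ge a_t\}\text{ before }K\big),
 \qquad
 \pi_j(t)=\bP_\Pi\big(\zeta([t_{j-1},t_j])\subset D_j\big)\quad(j\ge1).
\]
By recurrence, $\pi_j(t)\to0$ for each fixed $j$.

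It remains to dominate the sum. If $D_j$ is not empty, the mean exit time from
$D_j$ is at most the value of $S$ at level $z_{j-1}$, because $\Pi$ has mass
one. By \eqref{eq:SM}, Step~2 and \eqref{eq:aN}, the value of $S$ at level
$a_t$ is $O(t)$. By Potter's bounds \cite[Theorem~1.5.6]{BGT}, its value at
level $z_{j-1}$ is at most $C2^{-2j\delta}t$. Since
$t_j-t_{j-1}=(2^\delta-1)2^{-j\delta}t$, we obtain
$\pi_j(t)\le2\exp(-c2^{j\delta})$, uniformly in large $t$. By dominated
convergence, the right-hand side of \eqref{eq:multiscale} tends to $0$. This
proves \eqref{eq:K}.\qed

\subsection{Proof of Corollary~\ref{cor:BBM}}

For $\alpha<2$, apply Theorem~\ref{thm:one} and \eqref{eq:cT}. Equation
\eqref{eq:aN} gives $a_t\sim(C_\alpha c_Tt)^\gamma$.

For $\alpha=2$, the identities $\diff S=\diff z/(z^2T(z))$ and
$\diff M=-z^2\diff T(z)$ give $S\sim z/c_T$ and $M\sim2c_T\log z$. So $M$ is an
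unbounded, slowly varying function of $S$, and
$\log s_\theta\sim\log(1/\theta)$. The derivation of \eqref{eq:flux} applies
with $\rho=0$, and yields
\[
 \Psi(\theta)\sim\theta^2M(s_\theta)\sim2c_T\theta^2\log(1/\theta),\qquad
 a_t\sim2c_T\,t\log t .
\]
For $\alpha>2$ we have $V<\infty$, so $a_t\sim Vt$ by
Proposition~\ref{prop:general}.

It remains to check \eqref{eq:K} for $\alpha\ge2$. Step~3 above does not
involve $\alpha$. Take $x_2\ge1$. On $I_+$, the spine is a Brownian motion with
drift $-\beta$, and $\hh$ decays exponentially. Splitting the integral at
$x=\beta t/2$ shows that \eqref{eq:reversal} is exponentially small for $I_+$
too. Theorem~\ref{thm:survival} concludes the proof.\qed

\begin{rem}\label{rem:timechange}
Let $\alpha,\alpha'\in(1,2)$ be arbitrary. Start from a semipushed model with
exponent $\alpha'$. Multiply both $\cL$ and $r$ by a smooth function $\omega>0$
on $[0,\infty)$ that equals $h^{\alpha-\alpha'}$ for large $x$. This
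time-changes the spine. Up to constant factors, $h$ and $r\hh$ are unchanged,
and $\hh$ becomes $\hh/\omega$. Assumption~\ref{hyp:crit} still holds, and
\eqref{eq:tail} now holds with exponent $\alpha$. By Theorem~\ref{thm:one}, the
limit remains $\alpha'$-stable. So the unweighted tail \eqref{eq:tail} does not
determine the index, even when $d=1$.
\end{rem}

\section{Proof of Theorem~\ref{thm:strip}}

\subsection{Construction}

Write the points of $\Omega=\R\times(0,\pi)$ as $(y,\xi)$. Set
\[
 p=\frac{4-2\alpha'}{\alpha'-\alpha},\qquad k=1+(\alpha-1)p .
\]
Then $1<k<p+1$, and
\begin{equation}\label{eq:exponents}
 \frac{k+p-1}{p}=\alpha,\qquad 1+\frac{k+1}{p+2}=\alpha'.
\end{equation}
Choose smooth positive functions $H_1$ and $\varrho_1$ on $\R$ such that
\[
 (H_1,\varrho_1)=(y^p,y^{-k})\ \text{ for }y\ge1,\qquad
 (H_1,\varrho_1)=(1,y^{-2})\ \text{ for }y\le-1 .
\]
For $R\ge1$, put $H(y)=H_1(y/R)$ and $\varrho(y)=\varrho_1(y/R)$. Define
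\[
 \cG_1=\frac1{2\varrho}\partial_y(\varrho\,\partial_y),\qquad
 \cG_2=\frac12\partial_{\xi\xi}+\cot\xi\,\partial_\xi,\qquad
 \omega(y)=1+2H\,\cG_1(1/H).
\]
We have $\sup\abs{\omega-1}=O(R^{-2})$. Fix $R$ so that
$\frac12\le\omega\le\frac32$. Note that $\omega=1$ for $y\le-R$, and that
$\omega\to1$ as $y\to\infty$. The example is
\[
 \cL=\frac1\omega\Big[\frac12\Delta
 +\Big(\frac{\varrho'}{2\varrho}-\frac{H'}H\Big)\partial_y\Big],\qquad
 r\equiv\frac12 .
\]
It is uniformly elliptic, with smooth bounded coefficients.

For $h$ proportional to $H(y)\sin\xi$, a direct computation gives
\[
 h^{-1}(\cL+r)(hf)=\omega^{-1}(\cG_1+\cG_2)f .
\]
Let $(Y_t,\xi_t)$ be a pair of independent diffusions with generators $\cG_1$
and $\cG_2$. Both are positive recurrent. The first has invariant density
proportional to $\varrho$, and the second has invariant law
$\varpi(\diff\xi)=\frac2\pi\sin^2\xi\,\diff\xi$. The spine is a bounded time
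change of this pair. It is therefore positive recurrent, with
\[
 \Pi(\diff y,\diff\xi)=c_0\,\omega(y)\varrho(y)\,\diff y\,\varpi(\diff\xi),
 \qquad \hh\propto\frac{\omega\varrho}{H}\sin\xi .
\]
The function $\hh$ is integrable, so Assumption~\ref{hyp:crit} holds after
normalisation. Integrating first in $y$, we find
\[
 \int_{\{h\ge z\}}\hh\sim
 C\int_0^\pi\sin\xi\,\Big(\frac z{\sin\xi}\Big)^{-(k+p-1)/p}\diff\xi
 =cz^{-\alpha}.
\]
This proves (a).

\subsection{Averaging across the strip}

Let $\eps=\Psi(\theta)$, $w=\varphi_\eps/h$ and
$\bar w(y)=\int w(y,\xi)\,\varpi(\diff\xi)$. By Lemma~\ref{lem:stationary},
$w\le C\theta$ and
\[
 (\cG_1+\cG_2)w=F\coloneqq\omega\Big(rhw^2-\frac{\eps g(1-\varphi_\eps)}h\Big),
 \qquad\abs F\le C\big(\theta^2(1+\abs y)^p+\eps\big).
\]
The drift of $Y$ is bounded, so It\^o's formula and localisation give
\begin{equation}\label{eq:dynkin}
 w(y,\xi)=\E_{y,\xi}[w(Y_t,\xi_t)]-\int_0^t\E_{y,\xi}[F(Y_s,\xi_s)]\,\diff s .
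\end{equation}
Put $y_\theta=\theta^{-1/(p+2)}$, so that $\theta y_\theta^p\to0$. For fixed
$t$ and $B$, the integral in \eqref{eq:dynkin} is $o(\theta)$, uniformly in
$\xi$ and in $\abs y\le By_\theta$. Subtract from \eqref{eq:dynkin} its average
under $\varpi$. By the independence of the two coordinates,
\[
 \abs{w(y,\xi)-\bar w(y)}
 \le C\theta\,\norm{\P_\xi(\xi_t\in\cdot)-\varpi}_{\mathrm{TV}}+o(\theta).
\]
Integrate in $\xi$, let $\theta\to0$, and then let $t\to\infty$. We obtain
\begin{equation}\label{eq:flat}
 \sup_{\abs y\le By_\theta}\int\abs{w(y,\xi)-\bar w(y)}\,\varpi(\diff\xi)
 =o(\theta).
\end{equation}
Since $\varpi$ is invariant, the average of \eqref{eq:dynkin} also shows that
$\cG_1\bar w=\int F\,\diff\varpi$.

Choose $y_0\ge R$ such that $g$ vanishes for $y\ge y_0$. For $y\ge y_0$, let
\[
 S(y)=\int_{y_0}^y\frac{2}{c_0\varrho}\sim Cy^{k+1},\qquad
 M(y)=\int_{y_0}^y\int_0^\pi rh^2\hh\sim C'y^{p-k+1}.
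\]
As a function of $S$, $M$ is equivalent to a multiple of $S^\rho$, where
$\rho=(p-k+1)/(k+1)>0$. The scale $s_\theta$ of Lemma~\ref{lem:string} is then
equivalent to a multiple of $\theta^{-(k+1)/(p+2)}$, and corresponds to $y$ of
order $y_\theta$. For $y\ge y_0$, the equation for $\bar w$ reads
\[
 \frac{\diff}{\diff y}\frac{\diff\bar w}{\diff S}
 =\int_0^\pi w^2\,rh^2\hh\,\diff\xi .
\]
So $\bar w$ is a bounded convex function of $S$. The weight $rh^2\hh$ is a
function of $y$ times $\sin^3\xi$. By \eqref{eq:flat}, the right-hand side is
therefore $(\bar w^2+o(\theta^2))M'(y)$, uniformly for $y\le By_\theta$.
Moreover, $\bar w(y_0)\sim\theta$ by Lemma~\ref{lem:stationary}(b).
Lemma~\ref{lem:string} and \eqref{eq:exponents} now give
\[
 \int_{\{y>y_0\}}r\varphi_\eps^2\hh=-\frac{\diff\bar w}{\diff S}(y_0)
 \sim\kappa_\rho\frac{\theta}{s_\theta}\sim c'\theta^{\alpha'} .
\]
On $\{y\le y_0\}$ the function $h$ is bounded, so this region contributes
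$O(\theta^2)$. Since $\Psi(\theta)\sim\av{r\varphi_\eps^2}$, this proves (b).

\subsection{Completing the proof}

Let $D=\{y<-R\}$, and let $P^D$ be the mean semigroup of the lines that stay in
$D$. The function $h$ is bounded on $D$ by a constant $h_*$. For $x\in D$, let
$W_t$ be the sum of $h(X_v(t))$ over the particles $v\in\cN_t$ whose line has
stayed in $D$. We have $P^D_sh\le h\le h_*$ on $D$. The many-to-two formula
\cite{HR} thus gives
\[
 \E_x[W_t^2]=P^D_t(h^2)(x)+\int_0^tP^D_s\big(2r(P^D_{t-s}h)^2\big)(x)\,\diff s
 \le h_*(1+t)\,\E_x[W_t].
\]
By the Cauchy--Schwarz inequality and \eqref{eq:m21},
\[
 \P_x(Z_t>0)\ge\frac{\E_x[W_t]}{h_*(1+t)}
 =\frac{h(x)}{h_*(1+t)}\,\bP_x\big(\zeta([0,t])\subset D\big).
\]
In $D$, the absolute value of the first coordinate of the spine has generator
$\frac12\partial_{yy}-y^{-1}\partial_y$, with scale function $y^3$. For large
$t$, it reaches $\sqrt t$ before $R$ with probability at least $c_xt^{-3/2}$.
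By Brownian scaling, it then stays above $\sqrt t/2$ for a time $t$ with a
positive probability that does not depend on $t$. This proves (c) for $x\in D$.
From any other starting point, the initial particle is in $D$ at time $1$ with
positive probability. Fatou's lemma then gives (c) for all $x$.\qed

\end{document}
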